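\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\hu}{\hat{\boldsymbol{u}}}
\newcommand{\hF}{\hat{\boldsymbol{F}}}
\newcommand{\hQ}{\hat{\boldsymbol{Q}}}
\newcommand{\ho}{\hat{\omega}}

\begin{document}

\title{A short proof of the decay estimates for steady two-dimensional Navier-Stokes flows along a wall}
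\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the steady Navier-Stokes equations in the half-plane $y>1$, with a drift along the wall and a small compactly supported force. Boeckle and Wittwer, building on two papers of Hillairet and Wittwer, showed that the velocity $\bu$ and the vorticity $\omega$ of the solution are such that $y^{3/2}|\bu|$, $y^{3}|\omega|$ and $|xy\omega|$ are bounded. We give a short, self-contained proof of their theorem, existence and uniqueness included, under a weaker smallness condition. The equation for the stream function is factored into two initial value problems, after which all the bounds follow from one elementary inequality and Young's inequality for convolutions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the steady motion of a viscous fluid which streams along a plane wall and is disturbed by a small localized force. The problem is a model for a small body that travels parallel to the wall. Hillairet and Wittwer constructed a solution and bounded its decay in the direction normal to the wall in \cite{HW1}, and they proved in \cite{HW2} that there is no other weak solution. Boeckle and Wittwer \cite{BW1} then obtained decay of the vorticity in the direction of the wall. Their bound is the starting point of the asymptotic expansion in \cite{BW2}.

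In these works the equations are Fourier-transformed along the wall, and the distance to the wall is treated as a time. The solution is written as a sum of twenty-four explicit integrals, and the derivative of the vorticity with respect to the wave number $k$ as a sum of eighteen more. These are estimated one at a time, pointwise in $k$, in spaces that keep track of two scalings. Several of the estimates rest on cancellations inside the kernels, and the nonlinear terms require special convolution inequalities.

Our purpose is to reach the same conclusion without these computations. We make two changes. First, we solve for the two growing modes from infinity, and only afterwards for the two decaying modes from the wall. The no-slip condition is then an initial condition, so that there are no boundary correctors and no cancellations to exhibit. Second, we measure functions of $k$ only in $L^{1}$ and $L^{\infty}$, so that Young's inequality takes care of the nonlinear term. No result of \cite{HW1,HW2,BW1} is used in the proof.

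Several ideas are borrowed. The Fourier transform along the wall, the use of velocity times vorticity as the nonlinear term, and the splitting of integrals at half height come from \cite{HW1}. It was observed in \cite{BW1} that the $k$-derivative of the nonlinear term can be put entirely on the vorticity, which makes the problem for this derivative linear. The uniqueness proof is a weak-strong argument based on Hardy's inequality, as in \cite{HW2}. Separating growing from decaying factors is the classical Wiener-Hopf device. A related reduction to first order equations underlies Ukai's formula for the Stokes system in a half-space \cite{Ukai}, and the kernel $h$ of Section~\ref{sec:int} is familiar from the Stokes resolvent problem, see for instance \cite{DHP}.

\bigskip

Let $\Omega_{+}=\{(x,y)\in\R^{2}\mid y>1\}$. We look for $\bu=(u,v)$ and $p$ such that, in $\Omega_+$,
\begin{align}
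-\partial_{x}\bu+\Delta\bu & =\bF+\bu\cdot\nabla\bu+\nabla p~,\label{eq:ns}\\
\nabla\cdot\bu & =0~,\label{eq:div}
\end{align}
and such that
\begin{equation}
\bu(x,1)=0\quad\text{for }x\in\R~,\qquad\lim_{|(x,y)|\to\infty}\bu(x,y)=0~.\label{eq:bc}
\end{equation}
The vorticity is $\omega=\partial_{x}v-\partial_{y}u$, and we write $\hat f(k,y)=\int_{\R}e^{ikx}f(x,y)\,dx$. As in \cite{HW2}, a weak solution is a solution of finite Dirichlet integral which vanishes at the wall and obeys the energy inequality (see Definition~\ref{def:weak}). We prove the following.

\begin{theorem}\label{thm:main}
There is $\varepsilon_{0}>0$ with the following property. Let $\bF\in C_{c}^{\infty}(\Omega_{+})$ satisfy
\begin{equation}
\varepsilon:=\sup_{y\geq1}y^{5/2}\|\hF(\cdot,y)\|_{L^{\infty}}+\sup_{y\geq1}y^{9/2}\|\hF(\cdot,y)\|_{L^{1}}\leq\varepsilon_{0}~.\label{eq:small}
\end{equation}
Then (\ref{eq:ns})--(\ref{eq:bc}) has a solution $(\bu,p)$, smooth in $\Omega_{+}$, with $\bu\in C(\overline{\Omega_{+}})\cap H_{0}^{1}(\Omega_{+})$, and there is a constant $C$ such that
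\begin{equation}
|y^{3/2}u(x,y)|+|y^{3/2}v(x,y)|+|y^{3}\omega(x,y)|+|xy\omega(x,y)|\leq C\label{eq:decay}
\end{equation}
for all $(x,y)\in\Omega_{+}$. The field $\bu$ is the only weak solution, and in particular the only solution in $H_{0}^{1}(\Omega_{+})$. The pressure is unique up to a constant.
\end{theorem}

This contains Theorem~1 of \cite{BW1}; the hypotheses and the meaning of uniqueness are compared in Remark~\ref{rem:compare}. The core of the proof is Theorem~\ref{thm:existence}.

\bigskip

Section~\ref{sec:evol} reduces the problem to two evolution equations, and Section~\ref{sec:int} solves them. The norms are introduced in Section~\ref{sec:fun}. In Section~\ref{sec:exist} we state two lemmas on the linear problem and deduce Theorem~\ref{thm:main}. The lemmas are proved in Section~\ref{sec:bounds}, and the appendix contains the uniqueness argument.

\section{Reduction to two evolution equations}\label{sec:evol}

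Let $\bu^{\perp}=(-v,u)$ and $\nabla^{\perp}=(-\partial_{y},\partial_{x})$. Since $\bu\cdot\nabla\bu=\omega\bu^{\perp}+\frac12\nabla|\bu|^{2}$, a pressure satisfying (\ref{eq:ns}) exists if and only if
\begin{equation}
\Delta\omega-\partial_{x}\omega=\partial_{x}Q_{2}-\partial_{y}Q_{1}~,\label{eq:vort}
\end{equation}
where
\begin{equation}
\bQ=(Q_{1},Q_{2})=\bF+\omega\bu^{\perp}~.\label{eq:Q}
\end{equation}
Regard $\bQ$ as given for the moment, and set $\bu=\nabla^{\perp}\psi$, so that (\ref{eq:div}) holds and $\omega=\Delta\psi$. The Fourier transform turns $\partial_{x}$ into $-ik$, and (\ref{eq:vort}) into
\[
(\partial_{y}^{2}-\kappa^{2})(\partial_{y}^{2}-k^{2})\hat\psi=-ik\hat Q_{2}-\partial_{y}\hat Q_{1}~,\qquad\kappa=\sqrt{k^{2}-ik}~,
\]
with the principal branch of the root. The four first order factors commute. It is therefore enough to solve
\begin{align}
(\partial_{y}-\kappa)(\partial_{y}-|k|)g & =-ik\hat Q_{2}-\partial_{y}\hat Q_{1}~,\label{eq:back}\\
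(\partial_{y}+\kappa)(\partial_{y}+|k|)\hat\psi & =g~,\qquad\hat\psi(k,1)=\partial_{y}\hat\psi(k,1)=0~.\label{eq:forw}
\end{align}
We integrate (\ref{eq:back}) downward from infinity and (\ref{eq:forw}) upward from the wall. Each equation is stable in the direction chosen.

\section{Integral equations}\label{sec:int}

For $k\in\R$ and $t\geq0$ let
\begin{equation}
h(k,t)=\int_{0}^{t}e^{-|k|(t-r)}e^{-\kappa r}\,dr~.\label{eq:h}
\end{equation}
Then $(\partial_{t}+|k|)h=e^{-\kappa t}$. Hence $h$ is the solution of $(\partial_{t}+\kappa)(\partial_{t}+|k|)h=0$ with $h(k,0)=0$ and $\partial_{t}h(k,0)=1$. We need the kernels
\[
a=(\kappa+|k|)e^{-\kappa t}~,\qquad\bb=(b_{1},b_{2})=(\partial_{t}h,-ikh)~,
\]
and the notation
\[
(c\star g)(k,y)=\int_{1}^{y}c(k,y-r)\,g(k,r)\,dr~.
\]
Given $\hQ$, continuous and integrable in $y$, we define
\begin{align}
g(k,r) & =\int_{r}^{\infty}\bb(k,s-r)\cdot\hQ(k,s)\,ds~,\label{eq:g}\\
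\hu & =(-b_{1}\star g,\ b_{2}\star g)~,\label{eq:u}\\
\ho & =g-a\star g~.\label{eq:om}
\end{align}

Let us check that these formulas solve the linear problem for each $k\neq0$. The functions $I_{j}(r)=\int_{r}^{\infty}h(k,s-r)\hat Q_{j}(k,s)\,ds$ satisfy $(\partial_{r}-\kappa)(\partial_{r}-|k|)I_{j}=\hat Q_{j}$, and $g=-\partial_{r}I_{1}-ikI_{2}$. This gives (\ref{eq:back}) in the sense of distributions. The function $\hat\psi=h\star g$ solves (\ref{eq:forw}), and (\ref{eq:u}) says that $\hu=(-\partial_{y}\hat\psi,-ik\hat\psi)$. Finally $(\partial_{y}+|k|)\hat\psi=e^{-\kappa t}\star g$, and applying $\partial_{y}-|k|$ shows that $(\partial_{y}^{2}-k^{2})\hat\psi$ is the function (\ref{eq:om}).

What remains is to satisfy (\ref{eq:Q}), which in Fourier space reads
\begin{equation}
\hQ=\hF+\ho\ast\hu^{\perp}~.\label{eq:fix}
\end{equation}
Here $\ast$ is convolution in $k$, divided by $2\pi$.

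\section{Functional framework}\label{sec:fun}

We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$, and $A\asymp B$ if also $B\lesssim A$. The norm of $L^{p}(\R,dk)$ is denoted by $\|\cdot\|_{p}$.

\begin{definition}
For a function $f$ on $\R\times[1,\infty)$ let
\[
\|f\|_{p,\gamma}=\sup_{y\geq1}\,y^{\gamma}\|f(\cdot,y)\|_{p}~.
\]
We let $\X$ be the real Banach space of continuous maps $\hQ\colon\R\times[1,\infty)\to\mathbb{C}^{2}$ such that $\hQ(-k,y)$ is the complex conjugate of $\hQ(k,y)$ and
\[
\|\hQ\|_{\X}=\|\hQ\|_{\infty,5/2}+\|\hQ\|_{1,9/2}<\infty~.
\]
\end{definition}

Thus $\varepsilon=\|\hF\|_{\X}$ in (\ref{eq:small}). The kernels $a$ and $\bb$ have the same conjugation symmetry, so $\hQ\in\X$ gives rise to real $\bu$ and $\omega$. When we say that $\|\partial_{k}f\|_{1,\gamma}$ is finite, it is understood that $f(\cdot,y)$ is absolutely continuous on $\R$ for every $y$. Young's inequality gives
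\begin{equation}
\|f_{1}\ast f_{2}\|_{p,\gamma_{1}+\gamma_{2}}\leq\|f_{1}\|_{p,\gamma_{1}}\|f_{2}\|_{1,\gamma_{2}}~.\label{eq:young}
\end{equation}

\section{Existence of solutions}\label{sec:exist}

The next two lemmas contain all we need to know about (\ref{eq:g})--(\ref{eq:om}).

\begin{lemma}\label{lem:lin}
Let $\hQ\in\X$. Then $\ho$ and $\hu$ are continuous in $(k,y)$, they are continuous in $y$ with values in $L^{1}(\R)$, and
\[
\|\ho\|_{\infty,1}+\|\ho\|_{1,3}+\|\hu\|_{\infty,0}+\|\hu\|_{1,3/2}\lesssim\|\hQ\|_{\X}~.
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:b1}.
\end{proof}

\begin{lemma}\label{lem:der}
If in addition $\|\partial_{k}\hQ\|_{1,5/2}$ is finite, then
\[
\|\partial_{k}\ho\|_{1,1}\lesssim\|\partial_{k}\hQ\|_{1,5/2}+\|\hQ\|_{\X}~.
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:b2}.
\end{proof}

\begin{theorem}[Existence]\label{thm:existence}
Let $\bF\in C_{c}^{\infty}(\Omega_{+})$. If $\varepsilon=\|\hF\|_{\X}$ is below an absolute constant, then (\ref{eq:fix}) has a solution with $\|\hQ\|_{\X}\leq2\varepsilon$. The inverse Fourier transforms of the corresponding $\hu$ and $\ho$ satisfy
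\begin{equation}
y^{3/2}|\bu|+y^{3}|\omega|\lesssim\varepsilon~,\qquad|xy\omega|\lesssim\varepsilon+\|\partial_{k}\hF\|_{1,5/2}<\infty~.\label{eq:bounds}
\end{equation}
\end{theorem}

\begin{proof}
For $\hQ,\hQ'\in\X$ let $\mathfrak{B}(\hQ,\hQ')=\ho\ast(\hu')^{\perp}$, where $\ho$ is computed from $\hQ$ and $\hu'$ from $\hQ'$. This is a continuous function of $(k,y)$, because $\ho$ is bounded and continuous and $\hu'$ is continuous with values in $L^{1}$. Under the hypothesis of Lemma~\ref{lem:der} its $k$-derivative is $\partial_{k}\ho\ast(\hu')^{\perp}$. By (\ref{eq:young}), convolution with $\hu'$ gains a factor $y^{-3/2}$. The two lemmas therefore give an absolute constant $K$ such that
\begin{align}
\|\mathfrak{B}(\hQ,\hQ')\|_{\X} & \leq K\|\hQ\|_{\X}\|\hQ'\|_{\X}~,\label{eq:B1}\\
\|\partial_{k}\mathfrak{B}(\hQ,\hQ')\|_{1,5/2} & \leq K\big(\|\partial_{k}\hQ\|_{1,5/2}+\|\hQ\|_{\X}\big)\|\hQ'\|_{\X}~.\label{eq:B2}
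\end{align}
Let $8K\varepsilon\leq1$. By (\ref{eq:B1}), the map $\hQ\mapsto\hF+\mathfrak{B}(\hQ,\hQ)$ sends the closed ball of radius $2\varepsilon$ in $\X$ into itself, with Lipschitz constant at most $1/2$. Its iterates $\hQ^{(n)}$, starting from $\hQ^{(0)}=0$, converge to a solution of (\ref{eq:fix}). Since $|f(x,y)|\leq\|\hat f(\cdot,y)\|_{1}$, Lemma~\ref{lem:lin} yields the first bound in (\ref{eq:bounds}). It also shows that the vorticities $\omega^{(n)}$ of the iterates converge uniformly to $\omega$.

Let $N_{n}=\|\partial_{k}\hQ^{(n)}\|_{1,5/2}$ and $N=\|\partial_{k}\hF\|_{1,5/2}$. The number $N$ is finite because $\bF\in C_{c}^{\infty}(\Omega_{+})$. By (\ref{eq:B2}),
\[
N_{n+1}\leq N+\tfrac14(N_{n}+2\varepsilon)~,
\]
so that $N_{n}\leq2(N+\varepsilon)$ for all $n$. An integration by parts in $k$ and Lemma~\ref{lem:der} give
\[
|xy\omega^{(n)}(x,y)|\leq\|\partial_{k}\ho^{(n)}\|_{1,1}\lesssim N+\varepsilon~.
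\]
Letting $n\to\infty$ we obtain the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\bu$ and $\omega$ be given by Theorem~\ref{thm:existence}. They satisfy (\ref{eq:decay}), they are continuous on $\overline{\Omega_{+}}$ by Lemma~\ref{lem:lin}, and $\bu(x,1)=0$ by (\ref{eq:u}). For $y$ in a compact interval, the functions $\hu(\cdot,y)$ form a compact subset of $L^{1}$. By the Riemann-Lebesgue lemma, $\bu(x,y)\to0$ as $|x|\to\infty$, uniformly in such $y$. Together with (\ref{eq:bounds}) this proves (\ref{eq:bc}).

From $\|f\|_{2}^{2}\leq\|f\|_{1}\|f\|_{\infty}$ and Lemma~\ref{lem:lin} we get
\[
\|\hu(\cdot,y)\|_{2}^{2}\lesssim\varepsilon^{2}y^{-3/2}~,\qquad\|\ho(\cdot,y)\|_{2}^{2}\lesssim\varepsilon^{2}y^{-4}~,
\]
so $\bu$ and $\omega$ are in $L^{2}(\Omega_{+})$. Extend them by zero to $\R^{2}$. Because of the initial conditions in (\ref{eq:forw}), the identities $\nabla\cdot\bu=0$ and $\partial_{x}v-\partial_{y}u=\omega$ hold in the sense of distributions on all of $\R^{2}$. By Plancherel's theorem $\nabla\bu\in L^{2}(\R^{2})$, and hence $\bu\in H_{0}^{1}(\Omega_{+})$.

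By Section~\ref{sec:int} and (\ref{eq:fix}), equations (\ref{eq:vort}) and (\ref{eq:Q}) hold in the sense of distributions in $\Omega_{+}$. So there is a pressure $p$ for which (\ref{eq:ns}) holds. Since $\bu$ and $\omega$ are bounded, interior regularity for the Laplacian, applied alternately to (\ref{eq:vort}) and to $\Delta\bu=\nabla^{\perp}\omega$, shows that they are smooth. Then so is $p$.

Finally, if $\varepsilon_{0}$ is small enough, (\ref{eq:bounds}) gives $|\bu|\leq\frac14y^{-3/2}$, and the uniqueness of $\bu$ follows from Proposition~\ref{prop:unique}. Equation (\ref{eq:ns}) then determines $\nabla p$.\ \rule{0.5em}{0.5em}

\begin{remark}\label{rem:compare}
In \cite{BW1} the force is called small if, for a fixed $\alpha>3$ and a small $\delta$,
\[
|\hF(k,y)|\leq\delta\left(\frac{y^{-7/2}}{1+(|k|y)^{\alpha}}+\frac{y^{-5/2}}{1+(|k|y^{2})^{\alpha}}\right)~.
\]
Taking the supremum and the integral in $k$ gives $\varepsilon\lesssim\delta$, so this condition implies (\ref{eq:small}).

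Theorem~1 of \cite{BW1} does not name a uniqueness class. What is established there is uniqueness in a space $\mathcal{V}_{\alpha}$ of Fourier transforms and, through \cite{HW2}, among weak solutions. Theorem~\ref{thm:main} covers both. Indeed, the weights that define $\mathcal{V}_{\alpha}$ give $\|\hu\|_{2}+\|k\hu\|_{2}+\|\ho\|_{2}=O(y^{-1})$, so a solution in $\mathcal{V}_{\alpha}$ lies in $H_{0}^{1}(\Omega_{+})$. As in those papers, we make no claim about solutions that are not weak solutions. For $\bF=0$, Sun and Zhang \cite{SZ} have recently removed the energy inequality from the hypotheses, by a much longer argument. We also do not reprove the auxiliary pointwise bounds in $k$ of \cite{HW1,BW1}, which Theorem~\ref{thm:main} does not need.
\end{remark}

\section{Bounds on $\ho$, $\hu$ and $\partial_{k}\ho$}\label{sec:bounds}

We begin with the kernels. Let $\lambda=\operatorname{Re}\kappa$ and $m=|\kappa|/|k|$. Since $\operatorname{Re}(\kappa^{2})=k^{2}\geq0$ and $|\kappa|^{4}=k^{2}+k^{4}$,
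\[
\lambda\geq|k|~,\qquad\lambda\asymp|\kappa|\asymp|k|^{1/2}+|k|~,\qquad1\leq m\lesssim1+|k|^{-1/2}~.
\]
Hence, for $t\geq1/4$,
\begin{equation}
\|e^{-\lambda t}\|_{1}\lesssim t^{-2},\quad\|\lambda e^{-\lambda t}\|_{1}\lesssim t^{-3},\quad\|\lambda e^{-|k|t}\|_{1}\lesssim t^{-3/2},\quad\|me^{-\lambda t}\|_{1}\lesssim t^{-1}.\label{eq:L1}
\end{equation}

\begin{proposition}\label{prop:kernels}
For $k\neq0$ and $t\geq0$,
\begin{align}
|a| & \lesssim\lambda e^{-\lambda t}~, & |\bb| & \lesssim\min\{1,\ e^{-\lambda t}+\lambda e^{-|k|t}\}~,\label{eq:ab}\\
|\partial_{k}a| & \lesssim me^{-\lambda t/2}~, & |\partial_{k}\bb| & \lesssim mt~.\label{eq:dab}
\end{align}
\end{proposition}

\begin{proof}
The bound on $a$ is immediate. We have $\bb=(e^{-\kappa t}-|k|h,-ikh)$. The integrand in (\ref{eq:h}) has modulus at most $e^{-|k|t}$, so $|h|\leq te^{-|k|t}$ and $|kh|\leq1$. Evaluating the integral and using $\kappa^{2}-k^{2}=-ik$, we also find
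\[
-ikh=(\kappa+|k|)(e^{-|k|t}-e^{-\kappa t})~,
\]
whence $|kh|\lesssim\lambda e^{-|k|t}$. This proves (\ref{eq:ab}).

Next, $|\partial_{k}\kappa|=|2k-i|/(2|\kappa|)\leq|k-i|/|\kappa|=m$. Thus $|\partial_{k}e^{-\kappa t}|\leq mte^{-\lambda t}$ and $|\partial_{k}a|\lesssim m(1+\lambda t)e^{-\lambda t}$. Differentiating under the integral in (\ref{eq:h}) gives $|\partial_{k}h|\leq mt^{2}e^{-|k|t}$, so that $|h|+|k\partial_{k}h|\leq2mt$. This proves (\ref{eq:dab}).
\end{proof}

Every integral of the form $c\star g$ is estimated by the following inequality. For a function $q(k,s)\geq0$ let
\[
M_{q}(k,y)=\int_{\max\{1,y/2\}}^{\infty}q(k,s)\,ds~,\qquad A_{q}(k)=\int_{1}^{\infty}s\,q(k,s)\,ds~.
\]
By Minkowski's inequality, for $\gamma\in\{5/2,9/2\}$,
\begin{equation}
\|M_{q}(\cdot,y)\|_{p}\lesssim y^{1-\gamma}\|q\|_{p,\gamma}~,\qquad\|A_{q}\|_{p}\lesssim\|q\|_{p,\gamma}~.\label{eq:MA}
\end{equation}

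\begin{proposition}[splitting]\label{prop:split}
Suppose that $|g(k,r)|\leq\int_{r}^{\infty}q(k,s)\,ds$ for all $r\geq1$. Then $|g|\leq M_{q}$ and, for any kernel $c$,
\[
|(c\star g)(k,y)|\leq M_{q}(k,y)\int_{0}^{y}|c(k,t)|\,dt+A_{q}(k)\sup_{t\geq y/2}|c(k,t)|~.
\]
\end{proposition}

\begin{proof}
For $r\geq\max\{1,y/2\}$ we have $|g(k,r)|\leq M_{q}(k,y)$. For the remaining values of $r$ we have $y-r\geq y/2$, and $\int_{1}^{\infty}|g(k,r)|\,dr\leq A_{q}(k)$ by Fubini's theorem.
\end{proof}

\subsection{Bounds on $\ho$ and $\hu$}\label{sec:b1}

We prove Lemma~\ref{lem:lin}. Let $q=|\hQ|$. Since $\bb$ is bounded, (\ref{eq:g}) gives $|g(k,r)|\lesssim\int_{r}^{\infty}q\,ds$. Proposition~\ref{prop:split} and (\ref{eq:ab}) then yield
\begin{align}
|\ho| & \lesssim M_{q}+\lambda e^{-\lambda y/2}A_{q}~,\label{eq:pom}\\
|\hu| & \lesssim yM_{q}+\big(e^{-\lambda y/2}+\lambda e^{-|k|y/2}\big)A_{q}~.\label{eq:pu}
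\end{align}
Normalize so that $\|\hQ\|_{\X}=1$. By (\ref{eq:MA}) we have $\|M_{q}\|_{\infty}\lesssim y^{-3/2}$, $\|M_{q}\|_{1}\lesssim y^{-7/2}$ and $\|A_{q}\|_{\infty}\lesssim1$. Using (\ref{eq:L1}), $\lambda e^{-\lambda y/2}\lesssim y^{-1}$ and $\lambda e^{-|k|y/2}\lesssim1$, we obtain
\begin{align*}
\|\ho\|_{\infty} & \lesssim y^{-3/2}+y^{-1}~, & \|\ho\|_{1} & \lesssim y^{-7/2}+y^{-3}~,\\
\|\hu\|_{\infty} & \lesssim y^{-1/2}+1~, & \|\hu\|_{1} & \lesssim y^{-5/2}+y^{-2}+y^{-3/2}~.
\end{align*}
These are the required bounds.

The kernels $a$ and $\bb$ are continuous, also at $k=0$. By dominated convergence $g$, $\ho$ and $\hu$ are continuous in $(k,y)$. Moreover $|g|\lesssim M_{q}(k,1)$, hence $|\ho|+|\hu|\lesssim yM_{q}(k,1)$. As $M_{q}(\cdot,1)$ is integrable, continuity with values in $L^{1}$ follows.\ \rule{0.5em}{0.5em}

\subsection{Bound on $\partial_{k}\ho$}\label{sec:b2}

We prove Lemma~\ref{lem:der}. Normalize so that $\|\partial_{k}\hQ\|_{1,5/2}+\|\hQ\|_{\X}=1$, and let
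\[
q=|\hQ|~,\qquad\tilde q(k,s)=|\partial_{k}\hQ(k,s)|+s\,m(k)\,q(k,s)~.
\]
Separating $|k|\leq s^{-2}$ from $|k|>s^{-2}$, we find
\[
\|mq(\cdot,s)\|_{1}\lesssim s^{-1}\|q(\cdot,s)\|_{\infty}+s\|q(\cdot,s)\|_{1}\lesssim s^{-7/2}~,
\]
so that $\|\tilde q\|_{1,5/2}\lesssim1$.

The kernels are continuous at $k=0$ and $m$ is locally integrable, so by (\ref{eq:dab}) they are locally absolutely continuous in $k$. We differentiate (\ref{eq:g}) and (\ref{eq:om}) under the integral sign. This is justified by Fubini's theorem, since the majorants below are integrable in $k$. By Proposition~\ref{prop:kernels},
\[
|\partial_{k}g(k,r)|\lesssim\int_{r}^{\infty}\tilde q(k,s)\,ds~,
\]
and
\[
\partial_{k}\ho=(\partial_{k}g-a\star\partial_{k}g)-(\partial_{k}a)\star g~.
\]
The term in parentheses obeys (\ref{eq:pom}) with $\tilde q$ in place of $q$. By Proposition~\ref{prop:split} and (\ref{eq:dab}), the last term is $\lesssim ymM_{q}+me^{-\lambda y/4}A_{q}$. Since $ymM_{q}\leq2M_{\tilde q}$, we arrive at
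\[
|\partial_{k}\ho|\lesssim M_{\tilde q}+y^{-1}A_{\tilde q}+me^{-\lambda y/4}A_{q}~.
\]
By (\ref{eq:MA}) and (\ref{eq:L1}), the $L^{1}$ norms of the three terms are $\lesssim y^{-3/2}$, $y^{-1}$ and $y^{-1}$, respectively.\ \rule{0.5em}{0.5em}

\appendix

\section{Uniqueness of weak solutions}

For completeness we include the weak-strong argument; compare \cite{HW2}. Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^{2}(\Omega_{+})$, and
\[
T(\bw,\bz,\bphi)=\int_{\Omega_{+}}(\bw\cdot\nabla\bz)\cdot\bphi~.
\]
Let $\mathcal{D}$ be the space of divergence-free fields in $C_{c}^{\infty}(\Omega_{+})$, and let $D$ be its completion for the norm $\|\nabla\bw\|$. Hardy's inequality $\|f/y\|\leq2\|\partial_{y}f\|$, valid for functions that vanish at the wall, gives
\begin{equation}
|T(\bw,\bz,\bphi)|\leq2\|\nabla\bw\|\,\|\nabla\bz\|\,\sup|y\bphi|~,\qquad\bw,\bz\in D~.\label{eq:T}
\end{equation}

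\begin{definition}\label{def:weak}
A weak solution is a field $\bw\in D$ such that $\|\nabla\bw\|^{2}\leq-(\bF,\bw)$ and
\begin{equation}
(\nabla\bw,\nabla\bphi)+(\partial_{x}\bw,\bphi)+T(\bw,\bw,\bphi)=-(\bF,\bphi)\qquad\text{for all }\bphi\in\mathcal{D}~.\label{eq:weak}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:unique}
Every solution $\bu\in H_{0}^{1}(\Omega_{+})$ of (\ref{eq:ns}), (\ref{eq:div}) is a weak solution. If moreover $|\bu|\leq\frac14y^{-3/2}$, then there is no other weak solution.
\end{proposition}

\begin{proof}
We first approximate $\bu$ by test fields. Let $\psi(x,y)=-\int_{1}^{y}u(x,t)\,dt$. Then $\bu=\nabla^{\perp}\psi$, and $\psi/y\in L^{2}$ by Hardy's inequality. Take $\chi\in C_{c}^{\infty}(\R^{2})$ equal to $1$ on the unit disk, and let $\chi_{n}=\chi(\cdot/n)$. The first and second derivatives of $\chi_{n}$ are $O(1/y)$ in $\Omega_{+}$, uniformly in $n$, and vanish on the disk of radius $n$. Hence
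\[
\nabla^{\perp}(\chi_{n}\psi)=\chi_{n}\bu+\psi\nabla^{\perp}\chi_{n}\longrightarrow\bu\quad\text{in }H^{1}~.
\]
If $|\bu|\leq\frac14y^{-3/2}$, then $\psi$ is bounded and these fields are uniformly $O(1/y)$. We extend them by zero, shift them slightly upward and mollify. After passing to a subsequence we have $\bphi_{n}\in\mathcal{D}$ with $\bphi_{n}\to\bu$ in $H^{1}$ and almost everywhere, and under the decay assumption $\sup_{n}\sup|y\bphi_{n}|<\infty$.

In particular $\bu\in D$. We insert $\bphi_{n}$ in (\ref{eq:weak}) for $\bu$ and pass to the limit, using $H^{1}\subset L^{4}$. Since $(\partial_{x}\bu,\bu)=T(\bu,\bu,\bu)=0$, we get $\|\nabla\bu\|^{2}=-(\bF,\bu)$. This proves the first claim.

Now assume the decay bound, let $\bw$ be any weak solution, and set $\bd=\bw-\bu$. We insert $\bphi_{n}$ in (\ref{eq:weak}) for $\bw$. The function $|\bw||\nabla\bw|/y$ is integrable, so dominated convergence gives
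\begin{equation}
-(\nabla\bw,\nabla\bu)=(\bF,\bu)+(\partial_{x}\bw,\bu)+T(\bw,\bw,\bu)~.\label{eq:u1}
\end{equation}
On the other hand, after an integration by parts, (\ref{eq:weak}) for $\bu$ becomes
\begin{equation}
-(\nabla\bu,\nabla\bphi)=(\bF,\bphi)-(\partial_{x}\bphi,\bu)-T(\bu,\bphi,\bu)~.\label{eq:u2}
\end{equation}
Every term is continuous in $\bphi\in D$, so we may take $\bphi=\bd$. Similarly, $T(\bphi,\bu,\bu)=0$ holds for $\bphi\in\mathcal{D}$, and by (\ref{eq:T}) for $\bphi=\bw$. Adding (\ref{eq:u1}), (\ref{eq:u2}) and the energy inequality for $\bw$, we obtain
\begin{align*}
\|\nabla\bd\|^{2} & =\|\nabla\bw\|^{2}-(\nabla\bw,\nabla\bu)-(\nabla\bu,\nabla\bd)\\
& \leq(\partial_{x}\bu,\bu)+T(\bw,\bw,\bu)-T(\bu,\bd,\bu)=T(\bd,\bd,\bu)~.
\end{align*}
By (\ref{eq:T}) the last term is at most $\frac12\|\nabla\bd\|^{2}$. Therefore $\bd=0$.
\end{proof}

\end{document}
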